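\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\sS{\mathcal S}
\def\zs{\mathcal Z_{\mathcal S}}
\def\hatzero{\hat 0}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\eps{\varepsilon}
\def\ba{\boldsymbol a}
\def\bb{\boldsymbol b}
\def\be{\boldsymbol e}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mdeg}{mdeg}

\begin{document}

\title[Cup products in moment-angle complexes]
{Cup products in moment-angle complexes\\ of simplicial posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

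\begin{abstract}
L\"u and Panov identified the integral cohomology ring of the
moment-angle complex $\zs$ of a simplicial poset $\sS$ with the
$\Tor$-algebra of the face ring~$\Z[\sS]$. We give a short
self-contained proof which puts no multiplication on the cochains
of~$\zs$. The cohomology is graded by sets of vertices. Two classes
with a vertex in common have product zero, because they vanish on two
open sets covering~$\zs$. The product of two classes with no vertex in
common is pulled back along a map that is already cellular.
\end{abstract}

\maketitle

\section{Introduction}

A simplicial poset records how simplices are glued along their faces
when different simplices are permitted to have the same vertices.
Stanley~\cite{St} attached to such a poset $\sS$ its \emph{face ring}
$\Z[\sS]$, which is the Stanley--Reisner ring if $\sS$ is a simplicial
complex. When $\sS$ has $m$ vertices, the face ring is an algebra over
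$\Z[v_1,\ldots,v_m]$, though in general not a quotient of it. Its free
resolutions were studied by Duval~\cite{Du}.

The topological counterpart of the face ring is the \emph{moment-angle
complex}, a space assembled from products of discs and circles
(see~\cite{BP}). For a simplicial complex, its integral cohomology ring
was computed by Franz~\cite{Fr06} and by
Baskakov--Buchstaber--Panov~\cite{BBP}. L\"u and Panov~\cite{LP} defined
the moment-angle complex $\zs$ of an arbitrary simplicial poset and
established a ring isomorphism
\begin{equation}\label{intro}
  H^*(\zs;\Z)\cong\Tor_{\Z[v_1,\ldots,v_m]}(\Z[\sS],\Z).
\end{equation}
The purpose of this note is a simpler proof of their result
(Theorem~\ref{main}).

The delicate point in~\eqref{intro} is multiplicativity, and the earlier
proofs known to us obtain it from a multiplicative model for the
cochains. The proof in~\cite{LP} starts from a monomial basis of
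$\Z[\sS]$ quoted from~\cite{MP}. It compares the Koszul algebra with a
finite quotient by means of an infinite-dimensional space
$\zs(S^\infty,S^1)$. It then identifies the product in this quotient with
the one defined by a cellular approximation of the diagonal of~$\zs$, as
in~\cite{BBP}. Franz~\cite{Fr20} gave a short proof for simplicial
complexes, and obtained a model for the singular cochain algebra as well.
It uses three differential graded coalgebras, the compatibility of the
Eilenberg--Zilber shuffle map with diagonals, and two inductions of
Mayer--Vietoris type. Simplicial posets are also covered by his more
general work on quotients of moment-angle complexes~\cite{Fr21}.

None of these constructions is needed for~\eqref{intro}. We use a single
map, from the Koszul algebra of $\Z[\sS]$ to the cellular cochains
of~$\zs$, and regard it only as a map of complexes. It is a
quasi-isomorphism because its kernel is a sum of mapping cones of
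isomorphisms (Lemma~\ref{acyclic}). Each multigraded cohomology class is
\emph{supported} on a set of vertices, and we multiply two such classes
directly. If their supports meet, the classes vanish on two open sets
covering~$\zs$, so their product is zero (Lemma~\ref{overlap}). If the
supports are disjoint, the diagonal can be replaced by a map which only
deletes and permutes coordinates, and so needs no approximation
(Lemma~\ref{disjoint}).

The ingredients have precedents. The division into these two cases is
the shape of Baskakov's product formula~\cite{Ba}. The closest argument
is that of Bahri--Bendersky--Cohen--Gitler~\cite[Th.~1.4,~1.5]{BBCG}. For
a simplicial complex, they describe cup products in a polyhedral product
through its stable splitting and partial diagonals, and show that
products with overlapping supports vanish for suspension pairs; see
also~\cite{Yu}. Lemmas~\ref{overlap} and~\ref{disjoint} are elementary
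forms of these ideas, which need no splitting and apply to posets. The
cell decomposition and the additive map are those of~\cite{BBP,LP}. The
basis in Lemma~\ref{basis} is Stanley's, and the second part of that
lemma is Yanagawa's observation~\cite{Ya} that the face ring is a
squarefree module. Our contribution is to combine these ideas into a
direct proof of~\eqref{intro}.

No result about face rings or moment-angle complexes is quoted in the
proof. We assume only the Koszul resolution and two textbook properties
of the cup product, recalled in Section~\ref{mac}. Coefficients are
in~$\Z$, but the argument reads the same over any commutative ring with
unit.

\section{Face rings and their Koszul algebras}

Let $\sS$ be a \emph{simplicial poset}, that is, a finite poset with a
least element $\hatzero$ in which every interval $[\hatzero,\sigma]$ is a
boolean lattice. Its atoms are called \emph{vertices} and are identified
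with the elements of $[m]=\{1,\ldots,m\}$. We write $V(\sigma)$ for the
set of vertices below~$\sigma$, and $|\sigma|$ for their number. An
element $\tau\le\sigma$ is determined by $\sigma$ and $V(\tau)$. For
$I\subset[m]$, let $\sigma|_I\le\sigma$ be the element with vertex set
$V(\sigma)\cap I$.

Let $\sigma\vee\tau$ be the set of minimal common upper bounds of
$\sigma$ and~$\tau$. If $\rho$ is any common upper bound, then the
boolean lattice $[\hatzero,\rho]$ contains exactly one element of
$\sigma\vee\tau$. It also contains the greatest common lower bound
$\sigma\wedge\tau$, whose vertex set is $V(\sigma)\cap V(\tau)$. We have
\begin{equation}\label{join}
  \sigma\vee\tau=\{\eta\colon \eta\ge\sigma,\ \eta\ge\tau,\
  V(\eta)=V(\sigma)\cup V(\tau)\}.
\end{equation}

\begin{definition}[\cite{St}]
The \emph{face ring} $\Z[\sS]$ is the commutative ring with generators
$v_\sigma$, $\sigma\in\sS$, and relations
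\begin{equation}\label{rel}
  v_{\hatzero}=1,\qquad
  v_\sigma v_\tau=\sum_{\eta\in\sigma\vee\tau}v_{\sigma\wedge\tau}\,v_\eta,
\end{equation}
where an empty sum is zero.
\end{definition}

We identify subsets of $[m]$ with vectors in $\{0,1\}^m$, and denote the
standard basis of $\Z^m$ by $\be_1,\ldots,\be_m$. The relations are
homogeneous for the multigrading $\mdeg v_\sigma=2V(\sigma)$. For any
$\Z^m$-graded group $M$ we write $M_{\ba}$ for the component of
multidegree~$2\ba$. Clearly $\Z[\sS]_{\ba}=0$ if some $a_i$ is negative.

For $\ba\in\Z_{\ge0}^m$ let $\supp\ba=\{i\colon a_i\ge1\}$, and for
$\sigma\in\sS$ with $V(\sigma)=\supp\ba$ put
\[
  v^{\ba}_\sigma=\prod_{k\ge1}v_{\sigma|_{\{i\colon a_i\ge k\}}}
  \ \in\ \Z[\sS]_{\ba}.
\]
Almost all factors equal~$1$, and $v^{\ba}_\sigma=v_\sigma$ when
$\ba\in\{0,1\}^m$.

\begin{lemma}\label{basis}
The elements $v_\sigma^{\ba}$ with $V(\sigma)=\supp\ba$ form a basis of
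$\Z[\sS]_{\ba}$. If $a_i\ge1$, then multiplication by $v_i$ is an
isomorphism $\Z[\sS]_{\ba}\to\Z[\sS]_{\ba+\be_i}$.
\end{lemma}

\begin{proof}
Take a monomial $v_{\sigma_1}\cdots v_{\sigma_n}$ of multidegree~$2\ba$,
with factors $v_{\hatzero}$ allowed. If two of its indices $\sigma,\tau$
are incomparable, apply~\eqref{rel} to them. In each resulting monomial
the sum $\sum_k|\sigma_k|^2$ is larger, because
$|\sigma\wedge\tau|+|\eta|=|\sigma|+|\tau|$ and
$|\eta|>\max(|\sigma|,|\tau|)$. This sum is at most $nm^2$, so the process
ends with monomials in which $\sigma_1\ge\cdots\ge\sigma_n$. Such a
monomial has $V(\sigma_k)=\{i\colon a_i\ge k\}$ and therefore
equals~$v_{\sigma_1}^{\ba}$. Hence the given elements span.

For $\rho\in\sS$ set $\chi_\rho(v_\sigma)=1$ if $\sigma\le\rho$, and
$\chi_\rho(v_\sigma)=0$ otherwise. This defines a ring homomorphism
$\Z[\sS]\to\Z$: both sides of the second relation in~\eqref{rel} go
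to~$1$ if $\sigma,\tau\le\rho$, and to~$0$ otherwise. When
$V(\rho)=V(\sigma)=\supp\ba$, we have
$\chi_\rho(v_\sigma^{\ba})=\delta_{\rho\sigma}$. So the $v_\sigma^{\ba}$
form a basis, and these $\chi_\rho$ are the coordinate functions. If
$a_i\ge1$, then the same $\chi_\rho$ are coordinates on
$\Z[\sS]_{\ba+\be_i}$, and $\chi_\rho(v_i)=1$. Multiplication by $v_i$ is
thus the identity in coordinates.
\end{proof}

\begin{construction}[Koszul algebra]
Consider the differential graded ring
\[
  A=\Lambda[u_1,\ldots,u_m]\otimes\Z[\sS],\qquad
  du_i=v_i,\quad dv_\sigma=0,
\]
with the $\Z\oplus\Z^m$-grading in which $u_i$ has degree $(-1,2\be_i)$
and $v_\sigma$ has degree $(0,2V(\sigma))$. An element of degree
$(-i,2\ba)$ has total degree $-i+2|\ba|$, where $|\ba|=a_1+\cdots+a_m$.
The ring $A$ is obtained by tensoring the Koszul resolution of $\Z$ over
$\Z[v_1,\ldots,v_m]$ with~$\Z[\sS]$, so that
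\[
  H[A]=\Tor_{\Z[v_1,\ldots,v_m]}(\Z[\sS],\Z)
\]
as $\Z\oplus\Z^m$-graded rings. As a complex, $A$ is the direct sum of
the $A_{\ba}$ with $\ba\in\Z_{\ge0}^m$.

For $\omega\subset[m]$ let $u_\omega$ be the product of the $u_i$,
$i\in\omega$, in increasing order. Put
$\eps(\omega,\psi)=(-1)^{\#\{(i,j)\in\omega\times\psi\colon i>j\}}$, so
that $u_\omega u_\psi=\eps(\omega,\psi)u_{\omega\cup\psi}$ for disjoint
$\omega$ and~$\psi$. By Lemma~\ref{basis}, for $I\subset[m]$ the complex
$A_I$ has a basis consisting of the $u_\omega v_\sigma$ with
$\omega\sqcup V(\sigma)=I$. By~\eqref{rel},
\begin{equation}\label{diff}
  d(u_\omega v_\sigma)=\sum_{i\in\omega}\;\sum_{\eta\in i\vee\sigma}
  \eps(i,\omega\setminus i)\,u_{\omega\setminus i}\,v_\eta,
\end{equation}
and basis elements of $A_I$ and $A_J$ with $I\cap J=\varnothing$ multiply
by the rule
\begin{equation}\label{prod}
  u_\omega v_\sigma\cdot u_\psi v_\tau=
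  \eps(\omega,\psi)\sum_{\eta\in\sigma\vee\tau}u_{\omega\cup\psi}\,v_\eta.
\end{equation}
\end{construction}

\begin{lemma}\label{acyclic}
If $a_i\ge2$ for some~$i$, then the complex $A_{\ba}$ is acyclic.
\end{lemma}

\begin{proof}
Let $L=\Lambda[u_j\colon j\ne i]\otimes\Z[\sS]$. The coefficients of an
element of $L_{\ba-\be_i}$ lie in groups $\Z[\sS]_{\bb}$ with
$b_i=a_i-1\ge1$. Hence $v_i\colon L_{\ba-\be_i}\to L_{\ba}$ is bijective
by Lemma~\ref{basis}, and every element of $A_{\ba}$ has the form
$v_ix+u_iy$ with $x,y\in L_{\ba-\be_i}$. If this element is a cocycle,
then $v_i(dx+y)=0$. So $y=-dx$, and $v_ix+u_iy=d(u_ix)$.
\end{proof}

\section{Cohomology of moment-angle complexes}\label{mac}

Let $D^2\subset\mathbb C$ be the closed unit disc, with boundary~$S^1$.
To each $\sigma\in\sS$ we associate the \emph{block}
\[
  B_\sigma=\{z\in(D^2)^m\colon z_j\in S^1\text{ for }j\notin V(\sigma)\}.
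\]

\begin{definition}[\cite{LP}]
The \emph{moment-angle complex} $\zs$ is the colimit of the blocks
$B_\sigma$ over the inclusions $B_\tau\subset B_\sigma$ for
$\tau\le\sigma$.
\end{definition}

A point $z\in B_\rho$ comes from a unique least $\sigma\le\rho$, and this
$\sigma$ is unchanged by the identifications. Thus the points of $\zs$ are
the pairs $(z,\sigma)$ with $V(\sigma)=\{j\colon|z_j|<1\}$, and $B_\rho$
embeds as the closed set of pairs with $\sigma\le\rho$. The coordinates
$z_j$ are continuous functions on~$\zs$.

\begin{construction}[cells and supports]
Decompose $D^2$ into the point~$1$, the arc $T=S^1\setminus\{1\}$ and the
open disc~$D$, oriented so that $\partial D=T$ and $\partial T=0$. The
product decompositions of the blocks are compatible, and they make $\zs$ a
finite cell complex. It has one cell $\kappa(\omega,\sigma)$ for each
$\sigma\in\sS$ and $\omega\subset[m]\setminus V(\sigma)$. This is the cell
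of $B_\sigma$ whose $j$th factor is $D$ for $j\in V(\sigma)$, is $T$ for
$j\in\omega$, and is $1$ otherwise. We orient it as the product of its
factors in increasing order of~$j$, and call $\omega\sqcup V(\sigma)$ its
\emph{support}. By the Leibniz rule,
\begin{equation}\label{bdry}
  \partial\kappa(\psi,\eta)=\sum_{i\in V(\eta)}\eps(i,\psi)\,
  \kappa\bigl(\psi\cup i,\ \eta|_{[m]\setminus i}\bigr).
\end{equation}

Let $C^*(\zs)$ be the cellular cochain complex, with differential
transpose to~$\partial$ and with the dual basis $\kappa(\omega,\sigma)^*$.
Define a homomorphism of graded groups
\[
  g\colon A\to C^*(\zs)
\]
by $g(u_\omega v_\sigma)=\kappa(\omega,\sigma)^*$ on the basis of each
$A_I$, $I\subset[m]$, and by $g=0$ on $A_{\ba}$ for $\ba\notin\{0,1\}^m$.
Formula~\eqref{diff} is the transpose of~\eqref{bdry}. So $g$ is a cochain
map, and it restricts to an isomorphism of $\bigoplus_{I\subset[m]}A_I$
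onto $C^*(\zs)$.
\end{construction}

We use the following standard properties of the cup product
(see~\cite[\S3.2, \S3.B]{Ha}).
\begin{itemize}
\item[(P1)] If $X$ is the union of open sets $U$ and $U'$, and classes
$\alpha,\beta\in H^*(X)$ restrict to zero on $U$ and $U'$ respectively,
then $\alpha\smile\beta=0$. (The product lifts to $H^*(X,U\cup U')=0$.)
\item[(P2)] If $c$ and $c'$ are cellular cocycles on a finite cell
complex~$X$, then $\mathrm{pr}_1^*[c]\smile\mathrm{pr}_2^*[c']$ is
represented by the cellular cocycle $c\times c'$ on $X\times X$ given by
$(c\times c')(e\times e')=c(e)c'(e')$.
\end{itemize}
In the next two lemmas $I,J\subset[m]$, and $x\in A_I$ and $y\in A_J$ are
cocycles.

\begin{lemma}\label{overlap}
If $I\cap J\ne\varnothing$, then $[g(x)]\smile[g(y)]=0$.
\end{lemma}

\begin{proof}
Choose $i\in I\cap J$. The subcomplex $Y=\{z_i=1\}$ of $\zs$ consists of
the cells whose support does not contain~$i$. So both $g(x)$ and $g(y)$
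vanish on~$Y$.

For $w\in S^1\setminus\{1\}$ consider the open set
$U_w=\{z_i\ne w\}\subset\zs$. A M\"obius transformation identifies the
triple $(D^2\setminus w,\,S^1\setminus w,\,1)$ with the closed upper
half-plane, the real line and the origin. Scaling the half-plane therefore
contracts $D^2\setminus w$ to the point~$1$, keeping $S^1\setminus w$
inside itself. Applied to the $i$th coordinate, this homotopy preserves
every $U_w\cap B_\sigma$ and commutes with the inclusions of blocks. It
defines a deformation retraction of $U_w$ onto~$Y$. Hence $[g(x)]$ and
$[g(y)]$ restrict to zero on every~$U_w$. Since $\zs=U_w\cup U_{w'}$ for
$w\ne w'$, the result follows from~(P1).
\end{proof}

\begin{lemma}\label{disjoint}
If $I\cap J=\varnothing$, then $[g(x)]\smile[g(y)]=[g(xy)]$.
\end{lemma}

\begin{proof}
Let $p_I\colon\zs\to\zs$ be the map which, on each block, replaces $z_j$
by $1$ for all $j\notin I$. It is the identity on the cells with support
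contained in~$I$, and takes every other cell to a cell of smaller
dimension. Hence $p_I^*g(x)=g(x)$, and likewise $p_J^*g(y)=g(y)$. Setting
$q=(p_I,p_J)\colon\zs\to\zs\times\zs$, we get from~(P2)
\begin{equation}\label{pull}
  [g(x)]\smile[g(y)]=p_I^*[g(x)]\smile p_J^*[g(y)]=q^*[g(x)\times g(y)].
\end{equation}

Because $I$ and $J$ are disjoint, $q$ does not repeat any coordinate. It
maps a cell $\kappa(\theta,\eta)$ onto the cell
\[
  \kappa(\theta\cap I,\eta|_I)\times\kappa(\theta\cap J,\eta|_J),
\]
and so is cellular. The dimension drops unless
$\theta\sqcup V(\eta)\subset I\cup J$. In that case $q$ just reorders the
factors $T$ and~$D$, which has degree $\eps(\theta\cap I,\theta\cap J)$
since only the factors $T$ have odd dimension.

Now let $\kappa(\omega,\sigma)$ and $\kappa(\psi,\tau)$ be cells with
supports $I$ and~$J$. By~\eqref{join}, the cells mapped homeomorphically
onto their product are exactly the $\kappa(\omega\cup\psi,\eta)$ with
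$\eta\in\sigma\vee\tau$. Therefore
\[
  q^*\bigl(\kappa(\omega,\sigma)^*\times\kappa(\psi,\tau)^*\bigr)
  =\eps(\omega,\psi)\sum_{\eta\in\sigma\vee\tau}
  \kappa(\omega\cup\psi,\eta)^*,
\]
which is $g(u_\omega v_\sigma\cdot u_\psi v_\tau)$ by~\eqref{prod}. By
bilinearity $q^*(g(x)\times g(y))=g(xy)$, and we substitute this
into~\eqref{pull}.
\end{proof}

\begin{theorem}[{L\"u--Panov \cite[Th.~3.5,~3.6]{LP}}]\label{main}
For every simplicial poset $\sS$ on $m$ vertices, the map $g$ induces an
isomorphism of graded rings
\[
  \Tor_{\Z[v_1,\ldots,v_m]}(\Z[\sS],\Z)
  =H\bigl[\Lambda[u_1,\ldots,u_m]\otimes\Z[\sS],d\bigr]
  \xrightarrow{\ \cong\ }H^*(\zs;\Z).
\]
In degree $p$ it is an isomorphism
\[
  \bigoplus_{-i+2|\ba|=p}\Tor^{-i,\,2\ba}_{\Z[v_1,\ldots,v_m]}(\Z[\sS],\Z)
  \cong H^p(\zs;\Z).
\]
\end{theorem}

\begin{proof}
The cochain map $g$ preserves the total degree, is an isomorphism on
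$\bigoplus_IA_I$, and kills the remaining summands of~$A$. These are
acyclic by Lemma~\ref{acyclic}. So $g$ induces an additive isomorphism in
each degree, and $H[A]$ is spanned by classes of cocycles lying in
the~$A_I$.

It remains to check that $[g(x)]\smile[g(y)]=[g(xy)]$ for cocycles
$x\in A_I$ and $y\in A_J$. If $I\cap J=\varnothing$, this is
Lemma~\ref{disjoint}. Otherwise the left hand side is zero by
Lemma~\ref{overlap}. So is the right hand side, because $xy\in A_{\ba}$
with $a_i=2$ for $i\in I\cap J$. Finally, $g(1)$ is dual to the only
$0$-cell of~$\zs$ and represents the unit.
\end{proof}

\begin{remark}
Lemma~\ref{overlap} is a statement about cohomology classes. Accordingly,
the proof gives the cohomology ring, but not the quasi-isomorphism of
differential graded algebras between $A$ and the singular cochains
obtained in~\cite{Fr21,Fr20}.
\end{remark}

The Hochster-type formula of~\cite{Du,LP} can be read off from the same
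basis. For $I\subset[m]$ let $|\sS_I|$ be the cell complex formed by the
simplices $\sigma\ne\hatzero$ with $V(\sigma)\subset I$. We use the
convention $\widetilde H^{-1}(\varnothing)=\Z$.

\begin{corollary}
The group $\Tor^{-i,\,2\ba}_{\Z[v_1,\ldots,v_m]}(\Z[\sS],\Z)$ is zero
unless $\ba$ is a subset $I\subset[m]$, in which case it is isomorphic to
$\widetilde H^{|I|-i-1}(|\sS_I|)$.
\end{corollary}

\begin{proof}
The first statement is Lemma~\ref{acyclic}. In the basis
$\eps(V(\sigma),I)\,u_{I\setminus V(\sigma)}v_\sigma$ of~$A_I$, the sign
in~\eqref{diff} becomes $\eps(i,V(\sigma))$. This identifies $A_I$ with
the augmented cellular cochain complex of $|\sS_I|$, a simplex of
dimension $|\sigma|-1$ corresponding to the first degree $|\sigma|-|I|$.
\end{proof}

\end{document}
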